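\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem*{LT}{Theorem L\^e--Teissier}
\newtheorem*{DLP}{Theorem Dinh--Le Gal--Pham}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\oB}{\mathring{\mathbb B}}
\newcommand{\G}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sg}{\operatorname{sg}}

\title{Realizing limits of tangent spaces to real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which sets occur as limits of tangent spaces at a real singular point. For hypersurfaces in $\R^4$ we give the complete answer along a ray: a subset of the projective plane is the Nash fiber along a ray of an isolated real algebraic singularity if and only if it is nonempty, compact, connected and semialgebraic, and none of its branches is asymptotic to a curve $y=x^\alpha$ with $\alpha>1$. In $\R^6$ there is no effective answer. It is undecidable whether a semialgebraic set is the set of limits of secants and tangent hyperplanes of an isolated algebraic hypersurface singularity, and whether it is the Nash fiber of an isolated algebraic threefold singularity. The corresponding statements hold in every polynomially bounded o-minimal structure.
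\end{abstract}

\maketitle

\section{Introduction}

Since the work of Whitney \cite{Wh}, singular points have been studied through the limits of secants and of tangent spaces at nearby regular points. Let $X\subset\R^n$ be definable in an o-minimal structure and of pure dimension $d>0$ at the origin. Let $\cN'_0(X)\subset\mathbb S^{n-1}\times\G(d,n)$ be the set of limits of the pairs
$$\big(y/\|y\|,\ T_yX\big)$$
as $y\ne0$ tends to $0$ through points where $X$ is a $C^1$ manifold. The first projection of $\cN'_0(X)$ spans the {\em tangent cone} $\cC$. The second is the {\em Nash fiber} $\cN_0(X)$. The fiber of $\cN'_0(X)$ over the unit vector of a ray $\ell\subset\cC$ is the {\em Nash fiber along $\ell$}, written $\cN_\ell$ or $\cN_\ell(X)$.

For complex varieties these limits are governed by projective duality. The case of surfaces goes back to Henry and L\^e \cite{HL}, and the general statement is the following.

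\begin{LT}[\cite{LT}]
For a reduced equidimensional complex analytic germ, the limits of the pairs (secant line, tangent hyperplane) form the union of the projectivized conormal spaces of finitely many subcones of the tangent cone.
\end{LT}

The search for a real counterpart was begun by O'Shea and Wilson \cite{OW}, who treated surfaces in $\R^3$; see also \cite{OW2}. At an isolated singularity of such a surface, $\cN_\ell$ is a single plane except along finitely many rays, where it is a closed arc of the pencil of planes through $\ell$ or the whole pencil. Dinh, Le Gal and Pham extended their results to all dimensions. Write $\cC'$ for the tangent cone to the singular part of $\overline X$.

\begin{DLP}[{\cite[Theorems 1.1 and 1.2]{DLP}}]\
\begin{itemize}
\item The rays of $\cC\setminus\cC'$ with $\#\cN_\ell>1$ form a cone $\mathcal E$ of dimension less than $d$. If $\ell=\R_+v\subset\cC\setminus(\mathcal E\cup\cC_{sing}\cup\cC')$ and $\dim_v\cC=d$, then $\cN_\ell=\{T_v\cC\}$.
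\item If $d=n-1$, then $\cN_\ell$ is connected for every ray $\ell\subset\cC\setminus\cC'$.
\end{itemize}
\end{DLP}

These are necessary conditions, and they leave open which sets actually occur. We solve this problem for the Nash fibers along a ray of hypersurfaces in $\R^4$, the first case beyond \cite{OW}. We then prove that the general problem has no effective solution in $\R^6$.

Every plane of $\cN_\ell$ contains $\ell$, so we may regard $\cN_\ell$ as a set of $(d-1)$-planes in $\ell^\perp=\R^{n-1}$. By a {\em model} we mean a $C^1$ immersion $\iota\colon\Sigma\to\R^N$ of a connected manifold without boundary, which locally embeds $\Sigma$ onto definable sets, and whose Gauss map is not constant. Let $U$ be an open subset of the Grassmannian. The model is {\em complete over $U$} if every path $[0,1)\to\Sigma$ of finite length, whose Gauss image is relatively compact in $U$, converges in $\Sigma$. When $U$ is the whole Grassmannian we just say {\em complete}.

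Our first result holds in every dimension and codimension. It is the source of the restrictions on $\cN_\ell$ that go beyond connectedness.

\begin{theorem}[Complete models]\label{Model}
Let $X$ be definable in a polynomially bounded o-minimal structure and of pure dimension $d$ at $0$, and let $\ell\subset\cC\setminus\cC'$ be a ray. If $U\subset\G(d-1,n-1)$ is a definable open set and $\cN_\ell\cap U$ is infinite, then there is a model $\Sigma^{d-1}\to\ell^\perp$, complete over $U$, whose Gauss map takes its values in $\cN_\ell\cap U$.
\end{theorem}

For a hypersurface in $\R^4$, the set $\cN_\ell$ lies in the projective plane $\G(2,3)$. Let $K\subset\G(2,3)$ be compact and definable. A {\em branch} of $K$ at $p\in K$ is the germ of a connected component of $K\cap D\setminus\{p\}$, where $D$ is a small disc centered at $p$. We call the branch {\em pinched} if there are affine coordinates $(x,y)$ centered at $p$ and a number $\alpha>1$ such that, on the branch,
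$$x>0\qquad\text{and}\qquad y/x^\alpha\to1\ \text{ as }\ (x,y)\to0.$$
Curved arcs are pinched, and so are cusps whose width is negligible compared with their distance to their tangent line.

\begin{theorem}[Classification in $\R^4$]\label{Class}
Fix a polynomially bounded o-minimal structure. For $K\subset\G(2,3)$ the following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $K=\cN_\ell(X)$ for a definable set $X\subset\R^4$ of pure dimension $3$ at $0$ and a ray $\ell\subset\cC\setminus\cC'$.
\item $K$ is nonempty, compact, connected and definable, and has no pinched branch.
\end{enumerate}
When they hold, $X$ can be chosen with an isolated singularity. If moreover $K$ is semialgebraic, $X$ can be chosen to be a real algebraic hypersurface with an isolated singularity.
\end{theorem}

For semialgebraic sets, condition (ii) can be tested by an algorithm (Remark~\ref{Effective}). Our last result rules out any such criterion in $\R^6$. The sets in its statement are compact and are given by quantifier-free formulas with rational coefficients.

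\begin{theorem}[Undecidability in $\R^6$]\label{Undec}
Each of the following problems is undecidable.
\begin{enumerate}[{\rm (i)}]
\item Given $\Lambda\subset\mathbb S^5\times\G(5,6)$, is there a real algebraic hypersurface $X\subset\R^6$ with an isolated singularity such that $\cN'_0(X)=\Lambda$?
\item Given $K\subset\G(3,6)$, is there a real algebraic threefold $X\subset\R^6$ with an isolated singularity such that $\cN_0(X)=K$?
\end{enumerate}
One may replace ``real algebraic'' by ``definable'', in any fixed o-minimal structure for {\rm (i)}, and in any fixed polynomially bounded one for {\rm (ii)}. In {\rm (ii)} one may also replace $\cN_0(X)$ by the Nash fiber along some ray.
\end{theorem}

Thus, already for hypersurfaces with an isolated singularity, the real analogue of the set described by L\^e and Teissier admits no effective characterization.

Several ideas in the proofs come from elsewhere. Rescaling at the smallest scale is the method of Zalcman and Brody \cite{Za,Br}, and the passage to a limit of immersions follows Langer \cite{La}. Lemma~\ref{Convex} is a variant of the classical rigidity of the eikonal equation; compare \cite{HN,Ko}. The thin creases of Lemma~\ref{Sector} are a familiar device for differential inclusions. Lemma~\ref{Alg} uses generic projections as in Nash's paper \cite{Na}, and the closest approximation results are those of Ferrarotti, Fortuna and Wilson \cite{FFW1,FFW2}. The encoding of tiles by a branched surface is standard in tiling theory; see \cite{CGG}.

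Section~\ref{Prelim} fixes notation and states the known results that we use. Section~\ref{Slices} relates Nash fibers to families of manifolds and shows how to make such families algebraic. The three theorems are proved in Section~\ref{Proofs}. Section~\ref{Remarks} contains examples and answers the question raised at the end of \cite{DLP}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
The closed and open balls of radius $r$ about the origin are $\B_r$ and $\oB_r$, and $\oB=\oB_1$. The distance between two planes of $\G(m,N)$ is the operator norm of the difference of their orthogonal projections. For an immersion $\iota\colon\Sigma^m\to\R^N$ with Gauss map $\nu$, the {\em Gauss graph} is
$$\Gamma(\iota)=\{(\iota(z),\nu(z)):z\in\Sigma\}\subset\R^N\times\G(m,N).$$
For a submanifold $M$ we write $\Gamma(M)$. Limits of sets are Hausdorff limits and are taken to be closed. Families indexed by $t$ are considered for small $t>0$, and their limits are taken as $t\to0$.

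A definable set has an {\em isolated singularity} if it is closed near $0$ and is a $C^1$ manifold of pure dimension in a punctured neighborhood of $0$. The algebraic sets that we construct are also nonsingular there in the algebraic sense.

\subsection{O-minimal structures}
We refer to \cite{DM} for cell decomposition, definable choice and uniform bounds on the number of connected components. A bounded definable family indexed by $t$ has a limit. The limit of any convergent sequence of compact sets taken from a definable family is definable \cite{LS}.

We often use the following consequence of definable choice. Suppose that, for each $t$, a definable condition holds for all sufficiently small $\lambda>0$. Then it holds for $0<\lambda\leqslant\lambda(t)$, where $\lambda(t)$ is a positive definable function, of class $C^2$ for small $t$. In the semialgebraic case $\lambda(t)$ can be taken to be a power of $t$.

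A structure is {\em polynomially bounded} if every definable function of one variable is eventually bounded by a polynomial. The semialgebraic sets and the globally subanalytic sets are examples.

\begin{theorem}[Uniform asymptotics, {\cite[Proposition 5.2]{Mi}}]\label{Miller}
Let $\rho(\eps,t)$ be definable in a polynomially bounded structure, and positive for each $\eps$ and all small $t>0$. Then $\rho(\eps,t)\sim c(\eps)t^{\alpha(\eps)}$ as $t\to0$, where $c(\eps)>0$, the power functions $t^{\alpha(\eps)}$ are definable, and $\alpha(\eps)$ takes only finitely many values.
\end{theorem}

\subsection{Nash manifolds and tilings}
We need four facts from real algebraic geometry.

\begin{theorem}\label{Facts}\
\begin{enumerate}[{\rm (i)}]
\item {\rm (Shiota \cite{Sh})} A semialgebraic $C^1$ map from a Nash submanifold of $\R^p$ to $\R^N$ can be approximated by Nash maps, together with its differential, within any positive continuous semialgebraic error.
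\item {\rm (Artin--Mazur \cite[Theorem 8.4.4]{BCR})} A closed connected Nash submanifold of $\R^p$ is the diffeomorphic image, under a coordinate projection, of a connected component of a nonsingular algebraic set.
\item {\rm (Mostowski \cite[Section 2.7]{BCR})} Given two disjoint closed semialgebraic subsets of $\R^p$, there is a function, positive on one and negative on the other, that is obtained from polynomials by ring operations and square roots of everywhere positive functions.
\item {\rm (Br\"ocker \cite[Theorem 6.5.1]{BCR})} Over any real closed field, a basic open subset of an algebraic curve can be defined by a single strict polynomial inequality.
\end{enumerate}
\end{theorem}

By (iv), on an irreducible curve the sets $\{h>0\}$ form a Boolean algebra modulo finite sets. Hence, given two disjoint semialgebraic subsets of a curve, some polynomial is positive on the first and negative on the second, with finitely many exceptions. For a reducible curve, multiply the polynomial found on each component by the squares of equations of the other components, and add.

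A {\em Wang tile} is a unit square with colored sides. In a tiling of the plane the tiles are placed on a lattice by translation, and adjacent sides have equal colors. The tiling is {\em periodic} if it has two independent periods.

\begin{theorem}[Gurevich--Koryakov \cite{GK}]\label{GK}
No algorithm that always halts accepts every finite set of Wang tiles that has a periodic tiling and rejects every one that has no tiling.
\end{theorem}

\section{Slices and algebraic approximation}\label{Slices}

We recall from \cite[Section 3]{DLP} that $X$ and $\overline X$ have the same Nash fibers, and that each $P\in\cN_\ell$ contains $\ell$ and is a limit of tangent spaces along a definable curve tangent to $\ell$. Consequently, {\em a limit of tangent spaces along $\ell$ is spanned by $\ell$ and the limit of the tangent spaces to the slices of $X$.} Here one may slice by spheres centered at $0$, or by parallel hyperplanes transverse to $\ell$. We use this without further comment.

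\begin{lemma}\label{Slice}
Let $X$ be definable and of pure dimension $d$ at $0$, and let $\ell\subset\cC\setminus\cC'$. There is a definable family $(M_t)$ of closed $C^1$ submanifolds of $\oB\subset\ell^\perp$, of dimension $d-1$, such that the Gauss images of $M_t$ and of $M_t\cap\B_t$ are within Hausdorff distance $t$ of $\cN_\ell$.
\end{lemma}

\begin{proof}
Assume that $X$ is closed and $\ell=\R_+e_n$, and put $X_s=\{x\in\R^{n-1}:(sx,s)\in X\}$. Fix $t$. If $r$ and then $s>0$ are small enough, $X$ is a $C^1$ manifold at its points $(sx,s)$ with $\|x\|<r$, and its tangent spaces there are as close to $\cN_\ell$ as we wish. So $X_s\cap\oB_r$ is a closed submanifold of $\oB_r$ whose tangent planes are within $t$ of $\cN_\ell$. Take a finite $t/2$-net in $\cN_\ell$. Each of its members is attained along a curve tangent to $\ell$, and for small $s$ this curve gives a point of $X_s\cap\B_{rt}$. Hence $M_t=r^{-1}(X_s\cap\oB_r)$ has the required properties. Choose $r$ and $s$ definably in $t$.
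\end{proof}

The next lemma replaces a semialgebraic family of surfaces by an algebraic one. The algebraic surfaces will have many almost coincident sheets, which does not affect the limit.

\begin{lemma}\label{Alg}
Let $S$ be the sphere $\mathbb S^2$ or the torus $\mathbb S^1\times\mathbb S^1$. Let $\iota_t\colon S\to\B_{R-1}\subset\R^N$ be a semialgebraic family of immersions, of class $C^1$ in all variables, and let $\Gamma=\lim\Gamma(\iota_t)$.
\begin{enumerate}[{\rm (i)}]
\item If $N=5$, there is an algebraic threefold $\{f_1=\dots=f_k=0\}\subset\R^5\times\R$ whose fibers $Z_t$, for small $t>0$, are compact surfaces along which $\partial f/\partial x$ has rank $3$, and such that $\Gamma(Z_t)\to\Gamma$.
\item If $N=3$ and the $\iota_t$ are embeddings, there is a polynomial $P(x,t)$ such that, for small $t>0$, the gradient $\nabla_xP$ does not vanish on $Z_t=\{x\in\B_R:P(x,t)=0\}$, and $\Gamma(Z_t)\to\Gamma$.
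\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: an algebraic cover.} Rescale $t$ so that it ranges over $(0,1)$. By Theorem~\ref{Facts}(i) we may assume that $\iota$ is a Nash map on $S\times(0,1)$. In case (ii), let $\mathbf n$ be a unit normal field of $\iota_t$; in case (i) put $\mathbf n=0$. The graph $\mathcal M$ of $\big(\iota,\mathbf n,1/(t-t^2)\big)$ is a closed connected Nash submanifold. By Theorem~\ref{Facts}(ii) we identify it with a component of a nonsingular algebraic set $V_0$, on which $\iota$, $\mathbf n$ and $t$ are coordinates.

Let $\phi$ be given by Theorem~\ref{Facts}(iii), positive on $\mathcal M$ and negative on $V_0\setminus\mathcal M$. Replace each square root $\sqrt g$ in the formula for $\phi$ by $r^2$, where $r$ is a new variable subject to $r^4=g$. Then adjoin one more variable with $r^2=\phi$. Call the new variables $r_1,\dots,r_j$. These equations define a nonsingular algebraic set $V$. It consists of $2^j$ copies of $\mathcal M$, distinguished by the signs of the $r_i$. Its fibers $V_t$ are compact, and on $V_t$ each $|r_i|$ lies between two powers of $t$. Put
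$$\varphi^0_t=\iota+(t^{m_1}r_1+\dots+t^{m_j}r_j)\,\mathbf n,\qquad 1\ll m_1\ll\dots\ll m_j.$$
This map is an immersion of $V_t$, and its Gauss graph tends to $\Gamma$. In case (ii) it is an embedding, because the copies of $S$ become disjoint normal graphs over $\iota_t(S)$. These properties persist for $\varphi_t=\varphi^0_t+t^mq$, where $m$ is a large fixed integer and $q$ is any real polynomial map of degree at most $2$.

{\em Step 2: general position.} Let $W_t$ be the fibers of the complexification of $V$. For small $t>0$ they are complex surfaces, smooth along $V_t$. Polynomials of degree at most $2$ take independent values at any three distinct points. By counting dimensions, a generic map $W_t\to\C^N$ of degree at most $2$ has the following properties: the pairs of distinct points with a common image form a set of dimension at most $4-N$, and the triples form a set of dimension at most $6-2N$. A generic map is also finite, since its leading forms have no common zero on the curve at infinity of $W_t$. These conditions are constructible, so they hold outside a proper algebraic subset of the space of pairs ($t$, map). We can therefore choose $q$ real so that $\varphi_t$ has these properties for all small $t>0$.

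If a point has a single preimage in $W_t$ and this preimage is real, then $\varphi_t(W_t)$ is nonsingular at that point, because $\varphi_t$ is finite and is an immersion at the preimage.

Let $N=5$. Then $\varphi_t$ is injective on $W_t$. So the real points of $\varphi_t(W_t)$ are exactly those of $\varphi_t(V_t)$, and they are nonsingular. For all but finitely many $t$, the fiber of the Zariski closure of $\bigcup_t\varphi_t(W_t)\times\{t\}$ is reduced and equal to $\varphi_t(W_t)$. Real generators of the ideal of this closure give (i).

{\em Step 3: removal of the extra real points.} Let $N=3$. We work over the real closed field $\mathbf R$ of germs at $0^+$ of semialgebraic functions of $t$. The family $\varphi_t(V_t)$ is then a single closed bounded Nash surface $M\subset\mathbf R^3$. Let $F\in\mathbf R[x]$ be a reduced equation of $\varphi_t(W_t)$. Non-real preimages of a real point come in conjugate pairs. By Step 2,
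$$\{F=0\}\cap\B_R=M\cup C,$$
where $C$, the closure of the part outside $M$, has dimension at most $1$. A point of $M$ with more than one preimage has at least three. Hence $\nabla F\ne0$ on $M$ outside a finite set $E\subset M$, and $C\cap M\subset E$.

A curve does not locally disconnect $\mathbf R^3$. So near each point of $C\setminus E$ the polynomial $F$ is either nonnegative or nonpositive. Let $\sg=\pm1$ denote this sign. Near $e\in E$, write $F=w_eQ_e$, where $w_e$ is a Nash equation of $M$ with $\nabla w_e(e)\ne0$. The zero set of $Q_e$ has dimension at most $1$ and meets $M$ at most at $e$. Changing the sign of $w_e$ if necessary, we have $Q_e\geqslant0$, and then $\sg$ is the sign of $w_e$ on $C\setminus\{e\}$. By the \L ojasiewicz inequality there are $c>0$ and an integer $L$ such that
\begin{equation}\label{Loj}
|w_e|+Q_e\geqslant c\|x-e\|^L\quad\text{near each } e\in E.
\end{equation}

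We claim that there is a polynomial $G$ with
\begin{equation}\label{G}
G-w_e=O(\|x-e\|^{L+2})\ \text{ at each } e\in E,\qquad \sg\cdot\, G>0\ \text{ on } C\setminus E.
\end{equation}
By the observation after Theorem~\ref{Facts}, some polynomial $h$ satisfies $\sg\cdot\, h>0$ on $C\setminus E$ outside a finite subset $E'$. By interpolation, choose $G_0$ with the jets required by \eqref{G} on $E$ and with $G_0=\sg$ on $E'$. Since $Q_e=0$ on $C\setminus\{e\}$, inequality \eqref{Loj} shows that $\sg\cdot\, G_0>0$ at the points of $C\setminus E$ close to $E\cup E'$. Then
$$G=G_0+\lambda h\prod_{e\in E\cup E'}\|x-e\|^{2L+2}$$
satisfies \eqref{G} for large $\lambda\in\mathbf R$.

Consider the zero set of $F+\eps G$ in $\B_R$ as $\eps\to0^+$ in $\mathbf R$. Outside arbitrarily small balls around $E$, it avoids a neighborhood of $C$, where the signs of $F$ and $G$ agree. So there it converges to $M$ in the $C^1$ sense, by the implicit function theorem. Near $e\in E$ we have
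$$F+\eps G=(Q_e+\eps)(w_e+\psi),\qquad\psi=\frac{\eps(G-w_e)}{Q_e+\eps}.$$
At a zero $x\ne e$ we have $|w_e|\leqslant|G-w_e|$, so $Q_e\geqslant\frac c2\|x-e\|^L$ by \eqref{Loj} and \eqref{G}. Therefore
$$\|\nabla\psi\|\leqslant\|\nabla(G-w_e)\|+\frac{|G-w_e|\,\|\nabla Q_e\|}{Q_e}=O(\|x-e\|),$$
uniformly in $\eps$, while $\nabla\psi(e)=0$. Thus the zeros near $e$ are regular, and their tangent planes are close to $T_eM$.

For small $\eps$, then, all zeros of $F+\eps G$ in $\B_R$ are regular, and their Gauss graph is at Hausdorff distance less than $t$ from $\Gamma(M)$. These conditions are open in the coefficients. Finite real linear combinations of rational powers of $t$ are dense in $\mathbf R$, so we may take coefficients of that form. Replacing $t$ by a power of $t$ and clearing denominators gives $P$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

We prove Theorem~\ref{Model} in a slightly more general form, which is needed for Theorem~\ref{Class}.

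\begin{lemma}\label{Blow}
In a polynomially bounded structure, let $U\subset\G(m,N)$ be a definable open set, let $K\subset U$ be infinite, and let $(M_t)$ be a definable family of $m$-dimensional $C^1$ submanifolds of $\oB\subset\R^N$. Assume that:
\begin{enumerate}[{\rm (a)}]
\item $\Gamma(M_t)$ is a closed subset of $\oB\times U$;
\item every plane of $U$ that is a limit of tangent planes of $M_{t_k}$, with $t_k\to0$, belongs to $K$;
\item $\dist\big((0,P),\Gamma(M_t)\big)\to0$ for every $P\in K$.
\end{enumerate}
Then there is a model, complete over $U$, whose Gauss map takes its values in $K$.
\end{lemma}

\begin{proof}
{\em Step 1: the smallest scale.} Let $\eps>0$ be small. Call $x\in M_t$ an {\em $\eps$-point} if $\|x\|\leqslant1-2\eps$ and $U$ contains the open ball of radius $2\eps$ about $T_xM_t$. By (a), the $\eps$-points of $M_t$ form a compact set. An {\em $\eps$-graph of radius $r$ at $x$} is a subset of $M_t$ containing $x$ that is the graph of a $C^1$ map $f$ with $\|df\|\leqslant\eps$, over the open disc of radius $r$ centered at $x$ in $x+T_xM_t$.

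Such a graph is the connected component through $x$ of the part of $M_t$ lying over the disc. So it is unique, and its existence is a definable condition. For an $\eps$-point $x$, let $r_t(x,\eps)$ be the largest $r\leqslant\eps$ for which it exists. By (a), its closure lies in $M_t$. If $\|df\|<\eps$ on the closed disc, the graph extends to a larger disc. Hence
\begin{equation}\label{Max}
r_t(x,\eps)<\eps\ \Longrightarrow\ \|df\|=\eps\text{ somewhere on the closed disc.}
\end{equation}
Let $\rho(\eps,t)$ be the infimum of $r_t(x,\eps)$ over all $\eps$-points. This function is definable, and it is positive by compactness.

We claim that $\rho(\eps,t)\to0$ as $t\to0$, for each small $\eps$. Let $j$ bound the number of components of $M_t\cap\B_\eta$ for all $t$ and $\eta$. Choose $j+1$ distinct planes in $K$, and let $3\eps$ be less than their mutual distances and their distances to the complement of $U$. Fix $\eta>0$. By (c), for small $t$ there are two $\eps$-points $x,x'$ in one component of $M_t\cap\B_\eta$ whose tangent planes are more than $\eps$ apart. If $r_t(x,\eps)>2\eta$, this component would lie in an $\eps$-graph at $x$, which is impossible. The claim follows.

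By Theorem~\ref{Miller}, there are $\eps_0>0$ and a {\em single} exponent $\alpha>0$ such that
$$\rho(\eps,t)\sim c(\eps)\,t^\alpha\quad\text{for every }\eps\in(0,\eps_0].$$

{\em Step 2: the limit.} Choose $t_k\to0$ and $\eps_0$-points $x_k\in M_{t_k}$ such that $r_{t_k}(x_k,\eps_0)\leqslant2\rho(\eps_0,t_k)$. Put $M^k=t_k^{-\alpha}(M_{t_k}-x_k)$. Since $\alpha>0$, these manifolds have the following property.
\begin{itemize}
\item[(E)] Let $Q\subset U$ be compact, let $\eps<\eps_0$ be small in terms of $Q$, and let $R>0$. For all large $k$, the manifold $M^k$ contains an $\eps$-graph of radius $c(\eps)/2$ at each of its points in $\B_R$ whose tangent plane lies in $Q$.
\end{itemize}

Fix a nonprincipal ultrafilter on the integers and take limits along it. Let $d_k$ be the length metric of $M^k$. Consider the sequences $y_k\in M^k$ such that $d_k(0,y_k)$ is bounded and $\lim T_{y_k}M^k\in U$. Identify two of them when $\lim d_k(y_k,y'_k)=0$. This gives a metric space, with a map $\iota\colon(y_k)\mapsto\lim y_k$ to $\R^N$.

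Given such a sequence, (E) provides $\eps$-graphs of a fixed radius $r$ at the points $y_k$. They contain the $d_k$-balls of radius $r$. Applying (E) at the points of these graphs, with smaller and smaller values of $\eps$, shows that their differentials are equicontinuous on compact subdiscs. By the Arzel\`a--Ascoli theorem, the graphs converge in $C^1$ on such subdiscs. Thus $\iota$ maps a neighborhood of the class of $(y_k)$ homeomorphically onto an open piece of a $C^1$ graph. The limit graph over a closed subdisc is definable, being a Hausdorff limit of members of a definable family. So our metric space is a $C^1$ manifold, and $\iota$ is a locally definable immersion with Gauss map $(y_k)\mapsto\lim T_{y_k}M^k$. By (b), this map takes its values in $K$.

Let $\Sigma$ be the connected component of the constant sequence $0$. The radius $r$ of the charts is uniform over points whose tangent planes lie in a given compact subset of $U$. A path of finite length through such points eventually stays in a compact part of one chart, so $\Sigma$ is complete over $U$.

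Finally, the maximal $\eps_0$-graphs at $0\in M^k$ have bounded radii, and their tangent planes lie in a fixed compact subset of $U$. By \eqref{Max}, each has in its closure a radial path along which $\|df\|$ goes from $0$ to $\eps_0$. These paths converge to a path in $\Sigma$ along which the Gauss map is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Model}]
Take the family of Lemma~\ref{Slice}, keep only the points whose tangent plane lies in $U$, and apply Lemma~\ref{Blow} with $K=\cN_\ell\cap U$.
\end{proof}

We turn to Theorem~\ref{Class}. Every system of affine coordinates $(x,y)$ on $\G(2,3)$ comes from linear coordinates $(\xi_1,\xi_2,z)$ on $\R^3$, the point $(x,y)$ being the plane $z=x\xi_1+y\xi_2$. The Gauss map of a graph $z=u(\xi)$ is then $\nabla u$.

\begin{lemma}\label{Convex}
Let $\Omega$ be a compact convex body in an affine chart of $\G(2,3)$, bounded by a $C^2$ curve of positive curvature, and let $U$ be open. No model in $\R^3$ that is complete over $U$ has its Gauss image in $\partial\Omega\cap U$.
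\end{lemma}

\begin{proof}
Such a model $\Sigma$ would be locally a graph $z=u(\xi)$ with $\nabla u\in\partial\Omega$. Let $\sigma$ be the support function of $\Omega$, and let $n(p)$ be the outer unit normal at $p\in\partial\Omega$. On any convex domain of $u$,
\begin{equation}\label{Sub}
u(\xi')-u(\xi)\leqslant\sigma(\xi'-\xi).
\end{equation}
By Peano's theorem, through each point passes a short solution $\xi\colon[a,b]\to\R^2$ of $\dot\xi=n(\nabla u(\xi))$. Let $p\in\Omega$ maximize $\langle p,\xi(b)-\xi(a)\rangle$. Then
$$\int_a^b\sigma(\dot\xi)=u(\xi(b))-u(\xi(a))\leqslant\sigma(\xi(b)-\xi(a))=\int_a^b\langle p,\dot\xi\rangle\leqslant\int_a^b\sigma(\dot\xi).$$
So $\langle p,\dot\xi\rangle=\sigma(\dot\xi)$ throughout, and strict convexity gives $\nabla u(\xi)=p$. The solution is therefore a segment along which the Gauss map is constant. By completeness it extends in $\Sigma$ over a whole line.

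Fix a point $\xi_0$ of this line, and let $n=n(p)$ and $T>0$. The projection $\Sigma\to\R^2$ is a local diffeomorphism, and it is injective on the lift of the compact segment $[\xi_0-Tn,\xi_0+Tn]$. So $u$ extends to a convex neighborhood of this segment. By \eqref{Sub}, for $\xi$ near $\xi_0$,
$$u(\xi_0+Tn)-\sigma(\xi_0+Tn-\xi)\leqslant u(\xi)\leqslant u(\xi_0-Tn)+\sigma(\xi-\xi_0+Tn),$$
with equality at $\xi_0$. Both bounds have Hessians of size $O(1/T)$ at $\xi_0$. Letting $T\to\infty$, we see that the Hessian of $u$ vanishes wherever $u$ is $C^2$. As $u$ is locally definable, $\nabla u$ locally takes finitely many values. Being continuous, the Gauss map is constant, a contradiction.
\end{proof}

For the converse we build surfaces by successive local modifications. Call a compact set $K\subset\G(2,3)$ {\em realizable} if it is the limit of the Gauss images of a definable family of embeddings $\iota_t\colon\R^2\to\R^3$, of class $C^1$ in all variables, each of which agrees with a fixed linear embedding outside a compact set. A point is realizable. Call a compact set $E$ in an affine chart {\em attachable at $q$} if there is a definable family $w_t$ of compactly supported functions on $\R^2$, of class $C^1$ in all variables, with $q+\nabla w_t(\R^2)\to E$.

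\begin{lemma}\label{Attach}
If $K$ is realizable and $E$ is attachable at $q\in K$, then $K\cup E$ is realizable.
\end{lemma}

\begin{proof}
Choose definably a point of $\iota_t(\R^2)$ whose tangent plane tends to $q$. Near it, the surface is the graph of a function $u_t$ over a neighborhood of a point $\xi(t)$. Replace $u_t$ by
$$u_t(\xi)+\lambda w_t\big((\xi-\xi(t))/\lambda\big).$$
For fixed $t$ and $\lambda\to0$, the modified part shrinks to a point and the surface remains embedded. The gradients on that part tend to the set $\nabla u_t(\xi(t))+\nabla w_t(\R^2)$. It suffices to choose $\lambda=\lambda(t)$ small enough.
\end{proof}

A {\em sector at $p$} is a set which, in affine coordinates centered at $p$, has the form
$$E=\{0\leqslant x\leqslant c,\ g(x)\leqslant y\leqslant h(x)\}.$$
Here $g$ and $h$ are definable and continuous, vanish at $0$, are $C^1$ on $(0,c]$, and satisfy
\begin{equation}\label{Fat}
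g(x)\leqslant(\mu-\delta)x^\alpha,\qquad h(x)\geqslant(\mu+\delta)x^\alpha
\end{equation}
for some $\mu\in\R$, some $\delta>0$ and some definable power $x^\alpha$ with $\alpha\geqslant1$. We put $E_s=E\cap\{x\leqslant s\}$ and $\gamma(s)=(s,\mu s^\alpha)$.

\begin{lemma}\label{Sector}\
\begin{enumerate}[{\rm (i)}]
\item A segment in an affine chart is attachable at each of its endpoints.
\item Let $E$ be a sector at $p$, let $0<s\leqslant c/2$, and let $q\in\{p,\gamma(s)\}$. Some set $E'$ with $E_s\subset E'\subset E$ is attachable at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a semialgebraic $C^1$ family $b_t$ of functions on $\R$, with compact supports in $(0,\infty)$, such that $b_t'\geqslant-t$ and $\max b_t'=1$. Let $u$ be a $C^1$ function on $\R^2$, and let $\phi$ be a compactly supported $C^1$ function on $\R$. To {\em add a crease of amplitude $\phi$} means to replace $u$ by
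$$u(\xi)+\eps\,\phi(\xi_1)\,b_t(\xi_2/\eps).$$
This does not change the gradient on the axis $\xi_2=0$. As $\eps\to0$, the new gradient image tends to the union of the old one and of the vertical segments
$$\nabla u(\xi_1,0)+[0,1]\,(0,\phi(\xi_1)),\qquad\xi_1\in\R,$$
up to a Hausdorff error of at most $t\max|\phi|$. We always take $\eps=\eps(t)$ so small that the remaining error is at most $t$.

(i) Choose coordinates in which the segment goes from $(0,0)$ to $(0,1)$. Add to $u=0$ a crease whose amplitude has range $[0,1]$.

(ii) Let $A$ be an integer with $|A|$ large, positive if $q=\gamma(s)$ and negative if $q=p$. Put $A'=A+1-\alpha$. For $\xi\ne0$ define $\rho(\xi)>0$ by
$$a_1^2+a_2^2=1,\qquad\text{where } a_1=\xi_1\rho^{-A},\quad a_2=\xi_2\rho^{-A'}.$$
The function $\rho$ is smooth and definable, and
\begin{equation}\label{drho}
\frac{d\rho}{\rho}=\frac{a_1\rho^{-A}\,d\xi_1+a_2\rho^{-A'}\,d\xi_2}{Aa_1^2+A'a_2^2}.
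\end{equation}
Choose a semialgebraic $C^2$ family of nondecreasing functions $\chi_t\colon(0,\infty)\to[t,s]$ that equal $t$ on $(0,t/2]$, the identity on $[2t,s/2]$, and $s$ on $[2s,\infty)$, with $\chi_t'$ bounded independently of $t$. Put
$$\sigma=\chi_t(\rho),\qquad u_t(\xi)=\xi_1\sigma+\mu\,\xi_2\,\sigma^\alpha.$$
Near $\xi=0$ and outside a compact set, $u_t$ is linear. Its gradient at infinity is $\gamma(s)$ if $A>0$ and $\gamma(t)$ if $A<0$, so in both cases this gradient tends to $q$. We have
$$du_t=\sigma\,d\xi_1+\mu\sigma^\alpha d\xi_2+(\xi_1+\mu\alpha\xi_2\sigma^{\alpha-1})\,\chi_t'(\rho)\,d\rho.$$
Where $\chi_t'(\rho)\ne0$, the ratio $\sigma/\rho$ lies in $[1/4,4]$, and hence $\xi_1+\mu\alpha\xi_2\sigma^{\alpha-1}=O(\rho^A)$. By \eqref{drho},
$$\partial_1u_t=\sigma\big(1+O(1/|A|)\big),\qquad\partial_2u_t=\sigma^\alpha\big(\mu+O(1/|A|)\big),$$
with constants independent of $\xi$, $t$ and $A$. By \eqref{Fat} we can fix $A$ so that $\nabla u_t(\R^2)\subset E\setminus\{p\}$ for all $t$.

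Write $\nabla u_t(\xi_1,0)=(x(\xi_1),y(\xi_1))$. These functions are $C^1$, and $x(\xi_1)$ takes every value in $[t,s]$ on some compact interval. Let $\psi$ be a definable cutoff function, with values in $[0,1]$, equal to $1$ on this interval. Add two creases, of amplitudes $\psi\cdot(h(x)-y)$ and $\psi\cdot(g(x)-y)$. The added vertical segments lie in $E$ and cover $E\cap\{t\leqslant x\leqslant s\}$. So the limit $E'$ of the gradient images satisfies $E_s\subset E'\subset E$. Subtracting the linear part at infinity gives $w_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Class}]
(i)$\Rightarrow$(ii). By \cite{DLP}, $K$ is nonempty, compact, connected and definable. Suppose that $K$ has a pinched branch $\beta$, with coordinates $(x,y)$ and exponent $\alpha$. The map $A_s(x,y)=(x/s,y/s^\alpha)$ is induced by the linear map
$$L_s(\xi_1,\xi_2,z)=(s^{1-\alpha}\xi_1,\ \xi_2,\ s^{-\alpha}z).$$
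Multiplying $L_s$ by a constant, we may assume that $L_s\oB\supset\oB$ for small $s>0$. Choose small open discs $U\Subset U'$ centered at $(1,1)$. Since $\alpha>1$, we may assume that the arc $K'=U\cap\{y=x^\alpha\}$ lies on the boundary of a body $\Omega$ as in Lemma~\ref{Convex}.

For small $s$, the set $A_sK\cap\overline{U'}$ is the disjoint union of two compact sets $Y_s$ and $Y'_s$, coming respectively from $\beta$ and from the other branches. As $s\to0$, the limit points of $Y_s$ in $U$ are exactly the points of $K'$. Let $\delta_s=\min\{s,\frac13\dist(Y_s,Y'_s)\}$, with $\delta_s=s$ if $Y'_s$ is empty.

Let $(M_t)$ be given by Lemma~\ref{Slice}. Choose $t=t(s)$ definably and so small that $L_s\B_t\subset\B_s$, and that the Gauss images of $L_sM_t$ and $L_s(M_t\cap\B_t)$ are within $\delta_s$ of $A_sK$. Among the points of $L_sM_t\cap\oB$ whose tangent plane lies in $U$, those whose tangent plane is within $\delta_s$ of $Y_s$ form an open and closed subset $M'_s$. The family $(M'_s)$ satisfies the assumptions of Lemma~\ref{Blow} with the set $K'$. This contradicts Lemma~\ref{Convex}.

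(ii)$\Rightarrow$(i). We first show that each $p\in K$ has a neighborhood in $K$ which is a finite union of segments ending at $p$ and sectors at $p$. Consider a branch at $p$. If its tangent cone is larger than a ray, cut it by finitely many half-lines into pieces with angles in $(0,\pi/2)$. Each piece is the germ of a sector with $\alpha=1$. Otherwise the branch has the form $\{x>0,\ g(x)\leqslant y\leqslant h(x)\}$ with $g,h=o(x)$. If $g=h=0$, it is a segment. If not, polynomial boundedness gives a definable power $x^\alpha$, with $\alpha>1$, such that $g/x^\alpha\to a$ and $h/x^\alpha\to b$, where $(a,b)\ne(0,0)$. As the branch is not pinched, $a<b$, and \eqref{Fat} holds for small $x$.

Let $K_p$ be the union of these segments and of the truncations $E_{c/2}$ of these sectors. It is a compact neighborhood of $p$ in $K$. We claim that a realizable subset of $K$ meeting $K_p$ can be enlarged to a realizable subset of $K$ containing $K_p$. We use Lemmas~\ref{Attach} and~\ref{Sector}. Let $q$ be a common point. If $q$ lies on one of the segments, attach $[q,p]$. If $q\neq p$ lies in a sector and has abscissa $s$, attach the vertical segment $[q,\gamma(s)]$, and then apply Lemma~\ref{Sector}(ii) at $\gamma(s)$. In both cases we have reached $p$. Now attach all the segments and sectors at $p$. This proves the claim. Finitely many sets $K_p$ cover $K$, and $K$ is connected. Starting from a point and absorbing these sets one at a time, we find that $K$ is realizable.

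After a homothety, the realizing surfaces agree with a fixed plane outside $\B_t$. Insert them into a fixed semialgebraic $C^1$ sphere that agrees with this plane near $0$. We obtain a definable $C^1$ family of embeddings $\iota_t\colon\mathbb S^2\to\R^3$ such that the fiber of $\lim\Gamma(\iota_t)$ over $0\in\R^3$ is $K$. The set
$$\{(tx,t):\ x\in\iota_t(\mathbb S^2),\ t>0\text{ small}\}\cup\{0\}$$
has an isolated singularity, and its Nash fiber along $\ell=\R_+e_4$ is $K$.

If $K$ is semialgebraic, so is the whole construction. Let $P$ be given by Lemma~\ref{Alg}(ii), let $D$ be its degree in $x$, and put $f(x,t)=t^DP(x/t,t)$. For a large integer $m$, let $c\in(0,1)$ be a regular value of $f(y)/\|y\|^{2m}$ on $\R^4\setminus\{0\}$. The algebraic hypersurface
$$X=\{y\in\R^4:\ f(y)=c\|y\|^{2m}\}$$
is nonsingular outside $0$. Its rescaled slices are given by $P(x,t)=c\,t^{2m-D}(1+\|x\|^2)^m$. For large $m$, their Gauss graphs in $\B_R$ have the same limit as those of $\{P(\cdot,t)=0\}$. Hence $\cN_\ell(X)=K$.
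\end{proof}

To prepare for Theorem~\ref{Undec}, we encode Wang tiles by pieces of surfaces in $\R^5$. Divide the torus $\mathbb T=(\R/2\pi\Z)^2$ into four closed squares of side $\pi$, with vertices $\pi j$, $j\in\{0,1\}^2$. Given Wang tiles $\tau_1,\dots,\tau_k$, let the {\em label} $2^{4l+2j_1+j_2}$ stand for the tile $\tau_l$ centered at the vertex $\pi j$. A {\em block} $B=(Q,\omega)$ consists of one of the four squares $Q$ and of labels $\omega_j$ at the four vertices, such that the corresponding tiles match along the sides of $Q$.

Let $\cB$ be a nonempty set of blocks. A {\em $\cB$-configuration} assigns to each square of the lattice $\pi\Z^2\subset\R^2$ a block of $\cB$ with the corresponding $Q$, so that adjacent squares give the same labels to their two common vertices. A configuration yields a tiling. Conversely, a periodic tiling yields, for some $\cB$, a periodic $\cB$-configuration that uses every block of $\cB$.

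The functions
$$\chi_j(\theta)=\tfrac14\big(1+(-1)^{j_1}\cos\theta_1\big)\big(1+(-1)^{j_2}\cos\theta_2\big)$$
form a partition of unity on $\mathbb T$. Each $\chi_j$ vanishes to second order on the sides that do not contain $\pi j$. So, for a configuration, any fixed linear combination of the functions $\omega_j\chi_j$, defined square by square, is of class $C^1$ on $\R^2$. For a $C^1$ map $g=(g_1,g_2,g_3)$ with $|g_1|,|g_2|<1$, consider the immersion
$$\iota_g(\theta)=\big((1+g_1)e^{i\theta_1},\ (1+g_2)e^{i\theta_2},\ g_3\big)\in\C\times\C\times\R=\R^5.$$
We use two encodings. The first records the labels in the position of the surface, and the second in its tangent planes.

{\em First encoding.} Let $\lambda$ be an integer greater than the squares of all labels. Let $e_{00},e_{01},e_{10}$ be the standard basis of $\R^3$, and let $e_{11}=(1,1,\lambda)$. Put
$$G_B=\frac1{2\lambda^2}\sum_j\omega_j\chi_je_j.$$
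For two blocks $B,B'$ we then have
\begin{equation}\label{Meet}
G_B(\theta)=G_{B'}(\theta)\ \Longrightarrow\ \omega_j=\omega'_j\text{ whenever }\chi_j(\theta)\ne0.
\end{equation}
Indeed, let $d_j=\omega_j-\omega'_j$ and $a=d_{11}\chi_{11}(\theta)$. The hypothesis says that $d_{00}\chi_{00}=d_{01}\chi_{01}=-a$ and $d_{10}\chi_{10}=-\lambda a$. If $a\ne0$, all the integers $d_j$ are nonzero, and the identity $\chi_{00}\chi_{11}=\chi_{01}\chi_{10}$ gives $d_{01}d_{10}=-\lambda d_{00}d_{11}$. This contradicts the choice of $\lambda$.

Let $\mathcal H_\cB$ be the set of pairs $(x,H)$ such that $x=\iota_{G_B}(\theta)$ for some $B=(Q,\omega)\in\cB$ and $\theta\in Q$, and $H\subset\R^5$ is a linear hyperplane containing the image of $d_\theta\iota_{G_B}$. Put
$$\Lambda_\cB=\Big\{\Big(\pm\frac{(x,1)}{\|(x,1)\|},\ H\oplus\R(x,1)\Big):\ (x,H)\in\mathcal H_\cB\Big\}.$$

\begin{lemma}\label{Tile1}
If $\Lambda_\cB=\cN'_0(X)$ for a definable hypersurface $X\subset\R^6$ with an isolated singularity, then there is a $\cB$-configuration.
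\end{lemma}

\begin{proof}
Take $R$ large and $t>0$ small. Then $X_t=\{x\in\B_R:(tx,t)\in X\}$ is a nonempty compact $C^1$ hypersurface without boundary, and $\Gamma(X_t)$ lies in an arbitrarily small neighborhood of $\mathcal H_\cB$. Let $\varpi(z_1,z_2,h)=(\arg z_1,\arg z_2)\in\mathbb T$. Since $\varpi\circ\iota_g$ is the identity, $d_x\varpi$ is surjective on $H$ for all $(x,H)\in\mathcal H_\cB$. So $\varpi\colon X_t\to\mathbb T$ is a proper submersion, hence a fiber bundle. The covering $\R^2\to\mathbb T$ therefore lifts to a continuous map $\R^2\to X_t$. This lift has the form $\iota_G$, where $G\colon\R^2\to\R^3$ is continuous and its graph is uniformly close to the union of the lifted graphs of the maps $G_B|_Q$.

Assign to each lattice square a block $B\in\cB$ over it for which $G_B$ is nearest to $G$ at the center. Let $I$ be the segment joining the centers of two adjacent squares. The functions $\chi_j$ of their two common vertices are positive on $I$. By \eqref{Meet}, the union of the graphs over $I$ splits into disjoint compact sets, indexed by the labels of these two vertices. Only finitely many such situations occur, so for small $t$ the connected graph of $G|_I$ is close to just one of these sets. Hence the two blocks agree at the common vertices.
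\end{proof}

{\em Second encoding.} For $(\theta,a)\in\mathbb T\times\R^2$, let $\Pi(\theta,a)\in\G(2,5)$ be the plane spanned by
\begin{equation}\label{Frame}
(ie^{i\theta_1},0,a_1)\qquad\text{and}\qquad(0,ie^{i\theta_2},a_2).
\end{equation}
The Gauss map of $\iota_{(0,0,F)}$ is $\Pi(\theta,\nabla F(\theta))$. The map $\Pi$ is a fourfold covering of its image. Its deck group $\mathfrak G$ is generated by the two involutions $(\theta_k,a_k)\mapsto(\theta_k+\pi,-a_k)$, $k=1,2$.

Fix once and for all a trigonometric polynomial $F_0$, with rational coefficients and close to $\cos(\theta_1+\theta_2)$, such that the graph of $\nabla F_0$ is transverse to its three other images under $\mathfrak G$. It exists by parametric transversality, since trigonometric polynomials of a fixed large degree have arbitrary differentials at any two distinct points. There is a rational number $\delta>0$ such that any two functions $F,F'$ of the form $F_0+\sum c_j\chi_j$, with $|c_j|\leqslant\delta$, have the following properties.
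\begin{itemize}
\item[(P1)] For $\gamma\in\mathfrak G\setminus\{1\}$, the graph of $\nabla F$ meets the image under $\gamma$ of the graph of $\nabla F'$ in a finite set.
\item[(P2)] The function $\partial_1\partial_2F$ has finitely many zeros on each horizontal or vertical circle of $\mathbb T$.
\end{itemize}
Indeed, transversality is an open condition, and $\partial_1\partial_2F$ is analytic and close to $-\cos(\theta_1+\theta_2)$. Put
$$F_B=F_0+\frac\delta\lambda\sum_j\omega_j\chi_j,\qquad L_\cB=\bigcup_{B=(Q,\omega)\in\cB}\operatorname{graph}(\nabla F_B|_Q),$$
and let $K_\cB=\{P\oplus\R e_6:\ P\in\Pi(L_\cB)\}\subset\G(3,6)$.

\begin{lemma}\label{Tile2}
If some complete model $\Sigma\to\R^5$ has its Gauss image in $\Pi(L_\cB)$, then there is a $\cB$-configuration.
\end{lemma}

\begin{proof}
Pass to the universal cover of $\Sigma$. Write the immersion as $(z_1,z_2,h)$ and its Gauss map as $\Pi(\theta,a)$, with $\theta,a\colon\Sigma\to\R^2$ continuous. Then $(\theta\bmod2\pi,a)$ takes its values in $\bigcup_{\gamma\in\mathfrak G}\gamma L_\cB$.

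Let $\eta_1,\eta_2$ be the coframe dual to \eqref{Frame}, so that $dz_k=ie^{i\theta_k}\eta_k$. The $C^1$ map $z_k$ has rank one. Locally, it is the composite of a submersion $s_k$ and a curve parametrized by arc length, with $ds_k=\eta_k$. These local functions can be chosen to fit together into a local diffeomorphism $s=(s_1,s_2)\colon\Sigma\to\R^2$. As $a$ is bounded, $s$ changes lengths by a bounded factor. By completeness $s$ is a covering, hence a diffeomorphism. In the coordinates $s$, the function $\theta_k$ depends only on $s_k$, and $a=\nabla h$. The curves $z_k(s_k)$ are locally definable, so $\theta_k$ is $C^1$ outside a closed discrete set.

The sets $\gamma L_\cB$ have finite fibers over $\mathbb T$ and the Gauss map is not constant, so $\theta$ is not constant. Say $\theta_1$ is $C^1$ with $\theta_1'\ne0$ on an interval $I$. Let $J$ be any interval on which $\theta_2$ is $C^1$. Near every point of a dense open subset of $I\times J$, the pair $(\theta,a)$ lies in the image of a single graph of $\nabla F_B$ under a single $\gamma\in\mathfrak G$. There the equality $\partial a_1/\partial s_2=\partial a_2/\partial s_1$ reads
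\begin{equation}\label{Curl}
\partial_1\partial_2F_B(\gamma\theta)\,\big(\theta_2'(s_2)\mp\theta_1'(s_1)\big)=0,
\end{equation}
with the minus sign when $\gamma=1$. By (P2) and continuity, $|\theta_2'(s_2)|=|\theta_1'(s_1)|$ on $I\times J$. So $|\theta_2'|$ equals one positive constant outside a discrete set. Exchanging the two variables, the same is true of $|\theta_1'|$. In particular $\theta$ is locally finite-to-one.

By (P1), the points of $\Sigma$ at which $(\theta,a)$ lies in two of the four closed sets $\gamma L_\cB$ form a closed discrete set. Its complement is connected. So $(\theta,a)$ stays in one of the four sets, and after changing the lift of the Gauss map it stays in $L_\cB$. Now \eqref{Curl} gives $\theta_1'(s_1)=\theta_2'(s_2)$, so $\theta$ is an affine isomorphism of $\R^2$. We may therefore regard $a$ as a continuous function of $\theta\in\R^2$ whose graph projects into $L_\cB$.

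The difference of two distinct powers of $2$ determines both of them. Hence, for distinct blocks $B,B'$ over the same square, $F_B-F_{B'}$ is not constant. It is affine in each of $\cos\theta_1$ and $\cos\theta_2$, so it has at most one critical point in the open square. By connectedness, on each lattice square we have $a=\nabla F_B$ for a single block $B\in\cB$. Along a side, the tangential derivative of $F_B-F_0$ determines the difference of the labels at its two ends, and therefore the labels themselves. By continuity of $a$, adjacent blocks agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Undec}]
The sets $\Lambda_\cB$ and $K_\cB$ are compact, and formulas for them can be computed from $\cB$. We prove two assertions.
\begin{itemize}
\item[(A)] If a periodic $\cB$-configuration uses every block of $\cB$, then $\Lambda_\cB$ and $K_\cB$ are realized by real algebraic sets with an isolated singularity, in each of the senses of the theorem.
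\item[(B)] If $\Lambda_\cB$ or $K_\cB$ is realized in one of the senses of the theorem, then there is a $\cB$-configuration.
\end{itemize}
Suppose that one of the problems were decidable. Given Wang tiles, we could test every nonempty set $\cB$ of blocks and accept if some answer is positive. By (A) and (B), this would contradict Theorem~\ref{GK}.

{\em Proof of {\rm (A)}.} Let $2\pi q$ be a period in both directions. The configuration defines $C^1$ maps $G$ and $F$ on $S=(\R/2\pi q\Z)^2$. They are semialgebraic in the coordinates $e^{i\theta_k/q}$. Apply Lemma~\ref{Alg}(i) to the constant family $\iota_{(0,0,F)}$ or $\iota_G$. Let $\Phi=\sum f_l^2$, and let $2D$ be its degree in $x$. For $y=(x,t)\in\R^5\times\R$, write $\tau=\|y\|^2$.

In the case of $\iota_{(0,0,F)}$, put
$$X=\{y:\ \tau^{2D+1}\Phi(x/\tau,\tau)=0\}.$$
Near $0$, the set $X\setminus\{0\}$ is given by $x\in\tau Z_\tau$, so $t\ne0$ on it. As $y\mapsto(x/\tau,\tau)$ is a local diffeomorphism where $t\ne0$, the set $X$ is an algebraic threefold with an isolated singularity. Its tangent cone is $\R e_6$. Its spherical slices are the graphs of $t=\pm\sqrt{\tau-\|x\|^2}$ over $\tau Z_\tau$, and the slopes of these graphs tend to $0$. So $\cN_0(X)$, and the Nash fibers along both rays of $\R e_6$, are equal to $K_\cB$.

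In the case of $\iota_G$, take $R$ as in Lemma~\ref{Alg} and a large integer $m$, and put
$$X=\{y:\ t^{2D}\Phi(x/t,\tau)=\tau^m(R^2t^2-\|x\|^2)\}.$$
The left-hand side is a nonnegative polynomial, so $X\setminus\{0\}$ lies in $\{\|x\|\leqslant R|t|,\ t\ne0\}$. On each half of this cone we use the coordinates $u=x/t$ and $\tau$. For small $\tau$ the equation becomes
$$\Psi_\tau(u):=\frac{\Phi(u,\tau)}{(1+\|u\|^2)^{D-1}(R^2-\|u\|^2)}=\tau^{m+1-D},\qquad u\in\oB_R.$$
The function $\Psi_\tau$ does not depend on $m$. It is proper and nonnegative, vanishes exactly on $Z_\tau$, and has a nondegenerate Hessian in the directions normal to $Z_\tau$. So its small positive levels are regular. As the level tends to $0$, their Gauss graphs tend to $\{(u,H):u\in Z_\tau,\ H\supset T_uZ_\tau\}$. For large $m$ it follows that $X$ has an isolated singularity, and that the Gauss graphs of the hypersurfaces $\{\Psi_\tau=\tau^{m+1-D}\}$ tend to $\mathcal H_\cB$. Hence $\cN'_0(X)=\Lambda_\cB$.

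{\em Proof of {\rm (B)}.} For $\Lambda_\cB$ this is Lemma~\ref{Tile1}. Now let $X$ be a threefold with an isolated singularity, definable in a polynomially bounded structure, such that $K_\cB$ is $\cN_0(X)$ or a Nash fiber of $X$ along a ray.

We claim that some $\cN_\ell$ is an infinite subset of $K_\cB$. Since $\dim K_\cB=2$, this is clear in the second case. In the first case, suppose that every $\cN_\ell$ is finite. By Theorem Dinh--Le Gal--Pham, outside a definable set of rays of dimension at most $1$, the cone $\cC$ is a $C^2$ threefold and $\cN_\ell=\{T_v\cC\}$. The excluded rays contribute to $\cN_0(X)$ a set of dimension at most $1$. The rest of $\cC$ is tangent to the radial field and to the constant field $e_6$. Its Gauss map is constant along both, so its Gauss image also has dimension at most $1$. This contradicts $\dim K_\cB=2$ and proves the claim.

By Theorem~\ref{Model}, there is a complete model $\Sigma\to\ell^\perp$ with Gauss image in $\cN_\ell$. Its product with the line spanned by $\ell$ is a complete model in $\R^6$ with Gauss image in $K_\cB$. This product is everywhere tangent to $e_6$, so by completeness the translations along $e_6$ act on it. It is therefore the product of $\R e_6$ with its part lying over $\R^5\times\{0\}$. That part is a complete model with Gauss image in $\Pi(L_\cB)$, and Lemma~\ref{Tile2} applies.
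\end{proof}

\section{Remarks and examples}\label{Remarks}

\begin{example}
By Theorem~\ref{Class}, a closed disc, a closed annulus and every connected finite union of closed segments are Nash fibers along a ray of isolated algebraic hypersurface singularities in $\R^4$. A circle and an arc of a parabola are not. Among the cusps
$$\{0\leqslant y\leqslant x^3\},\qquad\{x^2\leqslant y\leqslant2x^2\},\qquad\{x^2\leqslant y\leqslant x^2+x^3\},$$
taken over $0\leqslant x\leqslant1$, the first two occur and the third does not. The first and the third differ by the polynomial automorphism $(x,y)\mapsto(x,y+x^2)$. So the answer depends on the projective geometry of $K$, and not only on its topological or differentiable type.
\end{example}

\begin{remark}\label{Effective}
A semialgebraic branch is pinched exactly when it has the form $\{x>0,\ g(x)\leqslant y\leqslant h(x)\}$ with $g>0$, $h=o(x)$ and $h/g\to1$. This can be tested by quantifier elimination, so the criterion of Theorem~\ref{Class} is effective. In $\R^6$, on the other hand, the least degree of an equation of a realization is not bounded by any computable function of the input. Indeed, for a fixed degree, the existence of a realization which is a $C^1$ manifold near $0$ outside the origin is a first-order statement. A computable bound, combined with (A) and (B), would contradict Theorem~\ref{GK}.
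\end{remark}

\begin{remark}
It is asked at the end of \cite{DLP} whether $\dim\cN_\ell\geqslant1$ for every ray $\ell\subset\mathcal E\setminus(\cC'\cup\cC_{sing})$. This is true, in any o-minimal structure. We use the notation of the proof of Lemma~\ref{Slice}. Let $P$ be an isolated point of $\cN_\ell$, attained along points $x(s)\in X_s$ tending to $0$, and let $\eps>0$ be small. If $r$ and then $s$ are small, all tangent planes of the component of $X_s\cap\oB_r$ through $x(s)$ are within $\eps$ of $P$. This component is closed in $\oB_r$, so it contains a $2\eps$-Lipschitz graph over the disc of radius $r/4$ in $x(s)+P$. Letting $s\to0$, we find such a graph through $e_n$ in $\cC\cap\{y_n=1\}$. As $\eps$ is arbitrary and $\dim\cC\leqslant d$, it follows that $P\oplus\R e_n=T_{e_n}\cC$. Hence $\cN_\ell$ has at most one isolated point. Since $\#\cN_\ell>1$, it has positive dimension.
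\end{remark}

Theorem~\ref{Undec}(i) prescribes the Nash fibers of a hypersurface along all rays at once, and both encodings need six dimensions. Our methods do not settle the remaining cases.

\medskip
\noindent\textbf{Question.} Are the realization problems of Theorem~\ref{Undec} decidable in $\R^5$? For $n\geqslant5$, is it decidable whether a semialgebraic set is the Nash fiber along a single ray of an isolated hypersurface singularity in $\R^n$?

\end{document}
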